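# A short proof of the distance-to-Gaussianity bound for grey spherical random fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** Beghin, Leonenko and Marinucci bound the distance between the harmonic coefficients of a grey spherical random field and their Gaussian counterparts. We give a short real-variable proof of their theorem. It rests on one identity for the derivative of the Mittag-Leffler function in its order, and one differential inequality for the Laplace exponent. It needs no large-argument asymptotics, no contour integrals and no splitting of the range of the argument. The proof also improves the remainder from $o(1-\beta)$ to $O((1-\beta)^2)$, and the constant $8/e^2$ to the optimal $1/e$.

## 1. Introduction

### Setting

We use the hypotheses of [1, Condition 6.3]. Let $d\ge1$, $\beta\in(0,1]$ and $\gamma\in[0,1]$. Let $\nu$ be a measure on $\mathbb R_+^d\setminus\{0\}$ with
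$$
\int x_j\,\nu(dx)=1\quad(1\le j\le d),\qquad M:=\max_j\int x_j^2\,\nu(dx)<\infty .
$$
For $z\in\mathbb R_+^d$ put
$$
\varphi(z)=(1-\gamma)|z|_1+\gamma\int\bigl(1-e^{-\langle z,x\rangle}\bigr)\,\nu(dx).
$$
Let $E_\beta(s)=\sum_{n\ge0}s^n/\Gamma(1+\beta n)$ be the Mittag-Leffler function.

Consider the grey field with power spectrum $(C_\ell)$. By definition, its coefficients at multipoles $\ell_1,\dots,\ell_d$ have joint characteristic function
$$
E_\beta(-\varphi(z)),\qquad z_j=\tfrac12C_{\ell_j}|\xi_j|^2,\quad \xi_j\in\mathbb R^{2\ell_j+1}.
$$
Their Gaussian counterparts have characteristic function $e^{-|z|_1}$. As in the proof in [1], the Gaussian coefficients have variances $C_{\ell_j}$, so they are standard after both vectors are normalised. The quantity to be bounded is
$$
d_{CF}=\sup_{\xi}\bigl|E_\beta(-\varphi(z))-e^{-|z|_1}\bigr|.
$$

With $\operatorname{Ei}$ the exponential integral, define
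$$
F(x)=1-e^{-x}-xe^{-x}\bigl(\operatorname{Ei}(x)-\log x\bigr),\qquad F(0)=0,
$$
$$
C_\varphi=\sup_z|F(\varphi(z))|,\qquad L=\sup_z\varphi(z)\in(0,\infty].
$$
We shall see that the equation
$$
(1-x)\bigl(\operatorname{Ei}(x)-\log x\bigr)=2-e^x \tag{1}
$$
has exactly one root $z_*>1$. Put
$$
C_*=\frac{1-(z_*+1)e^{-z_*}}{z_*-1}.
$$
Numerically, $z_*\approx3.244$ and $C_*\approx0.372$ [1]. These values are not used below.

### Previous results

The main result of [1], Theorem 6.5, states that as $\beta\uparrow1$,
$$
d_{CF}\le C_\varphi(1-\beta)+\frac{8}{e^2}\,\gamma M+o(1-\beta). \tag{2}
$$
It also states that $C_\varphi=C_*$ if $L=\infty$, and that $C_\varphi=\sup_{0<u<L}|F(u)|<C_*$ if $L<\infty$. The last strict inequality is false for large finite $L$; part (b) below gives the exact condition.

The only earlier proof I know is the one in [1]. It inserts $e^{-\varphi(z)}$ and treats the two resulting terms as follows.

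* For $E_\beta(-x)-e^{-x}$, it computes the derivative at $\beta=1$ from the exponential generating function of the harmonic numbers. It then joins a local expansion to a large-$x$ asymptotic expansion of $E_\beta(-x)$ that is uniform in $\beta$. The $O(x^{-2})$ error quoted there has no factor $1-\beta$, so this step needs a further estimate to give a uniform $o(1-\beta)$.
* For $e^{-\varphi(z)}-e^{-|z|_1}$, it uses a quadratic bound. It then distinguishes cases according to the sizes of $|z|_1$ and $\gamma M$.

The second term has also been studied in semigroup approximation theory. For example, [2, Theorem 1.3] yields a bound of order $\gamma M$, with a larger constant.

### What is new

**Theorem.** *There is an absolute constant $K$ such that the following hold for all $\beta\in(0,1]$ and all $d,\gamma,\nu$ as above.*

**(a)** *We have*
$$
d_{CF}\le C_\varphi(1-\beta)+\frac{\gamma M}{e}+K(1-\beta)^2 .
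$$

**(b)** *We have $C_\varphi=\sup_{0<u<L}|F(u)|$. This equals $C_*$ if $L\ge z_*$, in particular if $L=\infty$. It is strictly smaller than $C_*$ if $L<z_*$.*

Part (a) implies (2). It follows from the two lemmas of Sections 2 and 3, each of which treats all values of the argument at once. In Section 2, a single identity both produces $F$ and bounds the remainder uniformly. Part (b) is elementary calculus. Its proof includes the uniqueness and extremality of $z_*$, which [1] asserts without proof.

Section 5 is not needed for the theorem. It shows that $1/e$ is optimal and gives a version of (a) with all constants explicit.

The triangle inequality and the restriction of $\varphi$ to rays are taken from [1]. The idea of treating the order of the Mittag-Leffler law as a time variable appears in Möhle [3], in a different context. No result of [1], [2] or [3] is used.

### Classical facts used

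Let $\gamma_E\in(\tfrac12,1)$ be Euler's constant, and let $\psi=\Gamma'/\Gamma$.

Pollard's theorem [5], on which the definition of grey fields already relies, says that for $0<b\le1$ there is a positive random variable $T_b$ with
$$
E_b(-x)=\mathbb E\,e^{-xT_b}\qquad(x\ge0). \tag{3}
$$
We also use two textbook formulas [4, 5.9.16 and 6.6.1]:
$$
\psi(1+s)=-\gamma_E+\int_0^1\frac{1-t^s}{1-t}\,dt\qquad(s\ge0), \tag{4}
$$
$$
\operatorname{Ei}(x)-\log x-\gamma_E=\sum_{n\ge1}\frac{x^n}{n\,n!}=\int_0^1\frac{e^{xs}-1}{s}\,ds\qquad(x>0). \tag{5}
$$

## 2. The Mittag-Leffler term

**Lemma 1.** *There is an absolute constant $K$ such that, for all $x\ge0$ and $0<\beta\le1$,*
$$
\bigl|E_\beta(-x)-e^{-x}+(1-\beta)F(x)\bigr|\le K(1-\beta)^2 .
$$

**Proof.** Write $f_b(x)=E_b(-x)$ and $D=x\,\frac{d}{dx}$. Let $\|\cdot\|$ be the supremum norm on $(0,\infty)$. Each $D^kf_1$ is a polynomial times $e^{-x}$, so $m_k:=\|D^kf_1\|$ is finite. The operator $D$ is differentiation in $\log x$ and commutes with dilations. Hence (3) and dominated convergence give
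$$
D^kf_b(x)=\mathbb E\,(D^kf_1)(xT_b),\qquad \|D^kf_b\|\le m_k. \tag{6}
$$

Guided by (4), define
$$
A_bu(x)=-\gamma_E\,u(x)+\int_0^1\frac{u(x)-u(xt^b)}{1-t}\,dt .
$$
Let $\kappa=\int_0^1\frac{|\log t|}{1-t}\,dt=\pi^2/6$. Since $|u(xs)-u(xt)|\le\|Du\|\,|\log(s/t)|$, we have
$$
\|A_bu\|\le\|u\|+\kappa\|Du\|,\qquad \|(A_1-A_b)u\|\le\kappa(1-b)\|Du\|. \tag{7}
$$

On the monomial $x^n$, the operator $D$ acts as multiplication by $n$. By (4), $A_b$ acts as multiplication by $\psi(1+bn)$. Differentiating $1/\Gamma(1+bn)$ in $b$ multiplies it by $-n\psi(1+bn)$. The power series of $f_b$ therefore gives the key identity
$$
\partial_bD^kf_b=-A_bD^{k+1}f_b\qquad(k\ge0). \tag{8}
$$
The termwise operations are justified because $0\le(1-t^{bn})/(1-t)\le n$, and each series $\sum_n n^jx^n/\Gamma(1+bn)$ converges locally uniformly in $(b,x)$.

At $b=1$ we have $-Df_1(x)=xe^{-x}$. Substituting $t=1-s$ and using (5),
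$$
-A_1Df_1(x)=xe^{-x}\Bigl(-\gamma_E+\int_0^1\Bigl[e^{xs}-\frac{e^{xs}-1}{s}\Bigr]ds\Bigr)=F(x). \tag{9}
$$

By (6)–(8), $\|\partial_bD^kf_b\|\le m_{k+1}+\kappa m_{k+2}$. Thus $\|D^k(f_1-f_b)\|=O(1-b)$ for $k=1,2$, with absolute constants. By (8) and (9),
$$
\partial_bf_b-F=(A_1-A_b)Df_b+A_1D(f_1-f_b).
$$
By (7), both terms on the right have norm $O(1-b)$. Integrating over $b\in[\beta,1]$ proves the lemma. ∎

## 3. The jump term

**Lemma 2.** *For all $z\in\mathbb R_+^d$,*
$$
0\le e^{-\varphi(z)}-e^{-|z|_1}\le\frac{\gamma M}{e}.
$$

**Proof.** Write $z=r\theta$ with $\theta\in\mathbb R_+^d$ and $|\theta|_1=1$, and put $p(s)=\varphi(s\theta)$. The measure
$$
(1-\gamma)\delta_0(dx)+\gamma\langle\theta,x\rangle\,\nu(dx)
$$
has total mass one. Let $X$ have this law, and put $Y=\langle\theta,X\rangle$. Then
$$
p'(s)=\mathbb E\,e^{-sY},\qquad \mu:=\mathbb EY=\gamma\int\langle\theta,x\rangle^2\,\nu(dx)\le\gamma M,
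$$
where the inequality uses $\langle\theta,x\rangle^2\le\sum_j\theta_jx_j^2$.

Take expectations in $(Y-\mu)(e^{-sY}-e^{-s\mu})\le0$, as in Chebyshev's association inequality. This gives $-p''\le\mu p'$. Since $p(0)=0$ and $p'(0)=1$, integration gives $0\le1-p'\le\mu p$. Finally,
$$
e^{-p(r)}-e^{-r}=\int_0^r e^{s-r}\,\bigl(1-p'(s)\bigr)e^{-p(s)}\,ds .
$$
Here $0\le(1-p')e^{-p}\le\mu pe^{-p}\le\mu/e$, and $\int_0^re^{s-r}ds\le1$. ∎

## 4. Proof of the theorem

**Part (a).** Apply Lemma 1 at $x=\varphi(z)$ and add Lemma 2:
$$
\bigl|E_\beta(-\varphi(z))-e^{-|z|_1}\bigr|\le(1-\beta)|F(\varphi(z))|+K(1-\beta)^2+\frac{\gamma M}{e}.
$$
Now take the supremum.

**Part (b).** The function $\varphi$ is continuous and vanishes at $0$, so its range is an interval with endpoints $0$ and $L$. Hence $C_\varphi=\sup_{0<u<L}|F(u)|$. It remains to show that $z_*$ is well defined, and that $|F|$ has maximum $C_*$, attained only at $z_*$.

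By (5),
$$
e^xF(x)=(1-\gamma_E)x-\sum_{n\ge2}\frac{x^n}{(n-1)\,n!}. \tag{10}
$$
Put $W=e^xF'$. The definition of $F$ and formula (10) give, respectively,
$$
\begin{aligned}
W(x)&=2-e^x-(1-x)\bigl(\operatorname{Ei}(x)-\log x\bigr)\\
&=1-\gamma_E-(2-\gamma_E)x+\sum_{n\ge2}\frac{x^n}{n(n-1)\,n!}.
\end{aligned}
$$
Thus $W$ is strictly convex, with $W(0)>0$, $W(1)=2-e<0$ and $W(x)\to\infty$ as $x\to\infty$. It therefore has exactly two positive zeros $z_0<1<z_*$, and these are the roots of (1). So $F$ increases from $0$ on $[0,z_0]$, strictly decreases on $[z_0,z_*]$, and strictly increases afterwards.

Since $\gamma_E>\frac12$, formula (10) gives
$$
F(x)\le\tfrac12xe^{-x}\le\frac1{2e},\qquad F(3)<e^{-3}\Bigl(\frac32-\frac92-\frac94\Bigr)=-\frac{21}{4e^3}<-\frac1{2e}.
$$
Hence $|F|$ has maximum $-F(z_*)$, attained only at $z_*$. Substituting (1) into the definition of $F$ gives $-F(z_*)=C_*$. ∎

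## 5. Complements

**Explicit constants.** For every $\beta\in(0,1]$,
$$
d_{CF}\le C_*(1-\beta)+\frac{\gamma M}{e}+\frac{(1-\beta)^2}{2}. \tag{11}
$$
Indeed, $A_1$ commutes with dilations. So (6), (9) and Fubini's theorem give $-A_1Df_b(x)=\mathbb E\,F(xT_b)$, which is at most $C_*$ in absolute value. By (7) and (8),
$$
\|\partial_bf_b\|\le C_*+\kappa m_2(1-b).
$$
Also $m_2=\sup_{x>0}|x^2-x|e^{-x}\le\sup_{x>0}\max(x,x^2)e^{-x}=4/e^2$, so $\kappa m_2<1$. Integrating over $[\beta,1]$ and adding Lemma 2 proves (11).

**Optimality.** Take $d=1$ and $C_{\ell_1}>0$.

* If $\gamma=1$ and $\nu=\delta_1$, then $\varphi(z)=1-e^{-z}$ and $\gamma M=1$. Letting $z\to\infty$ gives $d_{CF}\ge E_\beta(-1)$, which tends to $1/e$ as $\beta\uparrow1$. So $1/e$ cannot be lowered, even in the asymptotic form (2).
* If $\gamma=0$, Lemma 1 and part (b) give $d_{CF}=C_*(1-\beta)+O((1-\beta)^2)$. So $C_*$ cannot be lowered in (11). This also proves [1, Lemma 6.1], with a better remainder.

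**The strict inequality in [1].** Take $d=1$, $\gamma=1$ and $\nu=\lambda\delta_{1/\lambda}$ with $\lambda>z_*$. The hypotheses hold, and $\varphi(z)=\lambda(1-e^{-z/\lambda})$. Then $L=\lambda<\infty$ but $C_\varphi=C_*$. The condition $L<z_*$ in part (b) therefore cannot be replaced by $L<\infty$. The bound (2) is unaffected.
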